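\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\title[Supergroups $OSP(M,2n)$ and super Jacobi polynomials]{Supergroups $OSP(M,2n)$ and the limits of super Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Super Jacobi polynomials of type $BC(m,n)$ are singular at the values of the parameters $k,p,q$ which correspond to the supergroups $OSP(2m,2n)$ and $OSP(2m+1,2n)$. We determine all their limits at these points, for all $m,n\ge1$. The limits depend on one parameter $t\in\mathbb P^1$. We find their poles and expand them in irreducible supercharacters. The coefficients are products over cap diagrams, and they also give the supercharacters of projective covers. We then list the irreducible supercharacters which are limits of super Jacobi polynomials. Movsisyan and Sergeev proved that for $OSP(2,2n)$ all of them are. This turns out to hold exactly when $\min(m,n)=1$.
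\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $J_\lambda(x,y,k,p,q)$ be the super Jacobi polynomials in $m+n$ variables \cite{SV1}, where $m,n\ge1$ and $\lambda$ runs over the set $H(m,n)$ of partitions with $\lambda_{m+1}\le n$. Put $M=2m+\iota$ with $\iota\in\{0,1\}$. The supergroup $OSP(M,2n)$ corresponds to the point
$$o=(k,p,q)=(-1,-\iota,0).$$
In general $J_\lambda$ has no value at $o$, and its limit depends on how $o$ is approached.

Sergeev and Veselov \cite{SV2} proved that sending $k$ to $-1$ first gives Euler supercharacters. On the basis of calculations for $\mathfrak{osp}(3,2)$ they suggested that a blow-up would give other important characters. Cheng and Kwon \cite{CK} identified the supercharacters of certain tame modules with the limits of \cite{SV2}. The work closest to ours is by Movsisyan and Sergeev \cite{MS}. For $M=2$ they took the limit along the lines $p=t(k+1)$, $q=0$, and obtained every irreducible supercharacter by a suitable choice of $t$.

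Here we treat all $M$ and $n$ and all ways of approaching $o$. Set
\begin{equation}\label{slope}
t=\frac{p+2q-\iota k}{k+1}
\end{equation}
and let $SJ_\lambda(t)$ be the limit of $J_\lambda$ at $o$ with $t$ fixed. Call a box $(i,j)\in\lambda$ {\it singular} if $\lambda_i-i+j-\lambda'_j=2n+1-M$. In Section 3 we attach to $\lambda$ a lattice path. Its down steps correspond to the singular boxes and start at the heights $i+\lambda'_j-M$. Our results are as follows.

$1)$ The limit $SJ_\lambda(t)$ exists and is rational in $t$. Its exact denominator is the product of $t+M-i-\lambda'_j$ over the singular boxes (Theorem \ref{pieri} and Corollary \ref{poles}).

$2)$ We have $SJ_\lambda(t)=\sum_\mu\omega_{\lambda,\mu}(t)\sch L(\mu)$, where $L(\mu)$ are the irreducible modules and $\omega_{\lambda,\mu}(t)$ is an explicit product over the cap diagram of $\mu$ (Theorem \ref{main}). The same coefficients give the projective covers (Corollary \ref{proj}).

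$3)$ Every nonzero limit of scalar multiples of a super Jacobi polynomial, along any sequence of parameters tending to $o$, is proportional to some $SJ_\lambda(t_0)$ (Theorem \ref{all}).

$4)$ The equality $SJ_\lambda(t_0)=\sch L(\lambda)$ holds if and only if $\lambda$ has no singular boxes, or all maximal descents of its path start at the same height $t_0-1\ge0$, or $(\lambda,t_0)$ belongs to one of two explicit families (Theorem \ref{class}).

$5)$ All irreducible supercharacters of a block are limits of super Jacobi polynomials if and only if its atypicality is at most one. Every other block contains infinitely many exceptions (Corollary \ref{final}).

For $M=2$ statement $4)$ contains the main theorem of \cite{MS}. Statement $5)$ shows exactly how far that theorem extends, and $2)$ is what replaces it in general.

As in \cite{MS,SZ}, we pass to the limit in the Pieri formula, and we use translation functors in the sense of \cite{SV3}. Irreducible characters of $\mathfrak{osp}(M,2n)$, their relation to Euler characters, weight diagrams and the action of translation functors on simple modules are known from the work of Gruson and Serganova \cite{GS1,GS2}; see also \cite{GH}. We reprove the rules that we need in our notation. Dotted caps come from the type $D$ combinatorics of \cite{LS}. Matrices similar to the undotted part of $\omega_{\lambda,\mu}(t)$ relate conformal blocks to link patterns \cite{KKP}, and the recursion of Section 6 is modelled on the fusion of $\mathfrak{sl}_2$ intertwiners \cite{EV}.

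\section{Super Jacobi polynomials}

We recall the facts from \cite{SV1} that we need. Put
$$\eta=k+1,\quad \sigma=\tfrac12p+q,\quad\beta=\sigma-k-\tfrac12,\quad z_i=\lambda_i+ki+h.$$
The Jacobi symmetric functions depend rationally on $k,p,q,h$. For $h=-kN-\sigma$ they specialise to the monic Jacobi polynomials of type $BC_N$. For
\begin{equation}\label{h}
h=-km-n-\sigma=\tfrac M2-n-\tfrac\eta2(M+t)
\end{equation}
they specialise to the Laurent polynomials $J_\lambda$, and $J_\lambda=0$ for $\lambda\notin H(m,n)$. The normalisation is the same as in \cite{MS}. The deformed Calogero--Moser--Sutherland operator $\mathcal L$ depends polynomially on $k,p,q$, and
$$\mathcal LJ_\lambda=c_\lambda J_\lambda,\qquad c_\lambda=\sum_i\lambda_i(\lambda_i+2ki+2h).$$

Let $SP_\mu$ be the super Jack polynomials in $x_i+x_i^{-1}-2$ and $y_j+y_j^{-1}-2$. They are regular at $k=-1$, where they become super Schur polynomials. Okounkov's binomial formula \cite{O,SV1}, combined with the product formula for $J_\lambda(1)$, has the form
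\begin{equation}\label{binom}
\begin{gathered}
J_\lambda=SP_\lambda+\frac1{C_\lambda}\sum_{\mu\subsetneq\lambda}r_{\lambda,\mu}SP_\mu,\\
C_\lambda=\prod_{(i,j)\in\lambda}\bigl(\lambda_i+j+k(\lambda'_j+i)+2h-1\bigr),
\end{gathered}
\end{equation}
where the functions $r_{\lambda,\mu}$ are regular at $o$.

Let $S^\pm(\lambda)$ be the sets of diagrams obtained from $\lambda$ by adding or deleting a box, and let $S(\lambda)=S^+(\lambda)\cup S^-(\lambda)\cup\{\lambda\}$. The Pieri formula reads
$$p_1J_\lambda=\sum_{\mu\in S(\lambda)}A_{\lambda,\mu}J_\mu,\qquad p_1=\sum_i(x_i+x_i^{-1})+k^{-1}\sum_j(y_j+y_j^{-1}).$$
For $\mu\in S^+(\lambda)$, comparison of the top degree terms shows that $A_{\lambda,\mu}$ is the Pieri coefficient of Jack functions. So it depends only on $k$ and equals $1$ at $k=-1$. We write the other coefficients in terms of
$$G(\xi)=\Bigl(1-\frac\eta\xi\Bigr)\Bigl(1+\frac\eta{\xi-1}\Bigr).$$

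\begin{lemma}\label{coef}
Let $l$ be at least the length of $\lambda$.

$1)$ If $\mu$ is obtained by deleting a box from row $i$ of $\lambda$ and $z=z_i$, then
\begin{multline*}
A_{\mu,\lambda}A_{\lambda,\mu}=\frac{\bigl((z-\frac12)^2-\beta^2\bigr)\bigl((z-\frac12)^2-\frac14p^2\bigr)}{z(z-1)(z-\frac12)^2}\\
\times\Bigl(1-\frac\eta{z+z_{l+1}}\Bigr)\Bigl(1+\frac\eta{z-z_{l+1}-1}\Bigr)\prod_{j\le l,\ j\ne i}G(z+z_j)G(z-z_j).
\end{multline*}

$2)$ The diagonal coefficient is
$$A_{\lambda,\lambda}=-\frac pk+\frac{p\beta}{k\eta}(\Pi-1),\qquad \Pi=\Bigl(1-\frac\eta{z_{l+1}+\frac12}\Bigr)\prod_{j\le l}G(z_j+\tfrac12).$$
\end{lemma}

\begin{proof}
Both sides are rational in $k,p,q,h$, so it suffices to consider $BC_N$ for all large $N$. Then $z_N=-\sigma$. Van Diejen's formula (\cite{D}, see \cite[Section 2]{SV1}) gives $A_{\mu,\lambda}A_{\lambda,\mu}=V_i^+(\mu)V_i^-(\lambda)$ and $A_{\lambda,\lambda}=2N-\sum_{i,\pm}V_i^\pm(\lambda)$, where $V_i^\pm$ is the value at $\xi=\pm z_i$ of
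$$\frac{(\xi-\sigma)(\xi-\frac p2+\frac12)}{\xi(\xi+\frac12)}\prod_{j\le N,\ j\ne i}\frac{(\xi-k)^2-z_j^2}{\xi^2-z_j^2}.$$
Hence
$$A_{\mu,\lambda}A_{\lambda,\mu}=\frac{(z-1-\sigma)(z+\sigma)\bigl((z-\frac12)^2-\frac14p^2\bigr)}{z(z-1)(z-\frac12)^2}\prod_{j\le N,\ j\ne i}G(z+z_j)G(z-z_j).$$
For $j>l$ we have $z_{j+1}=z_j+k$. So the product over $j>l$ telescopes, and we get $1)$.

For $2)$ consider the function
$$\frac{(\xi-\sigma)(\xi-\frac p2+\frac12)}{(\xi+\frac12)(\xi-\frac k2)}\Bigl(\prod_{j\le N}\frac{(\xi-k)^2-z_j^2}{\xi^2-z_j^2}-1\Bigr).$$
It is regular at $k/2$, has residue $-kV_i^\pm$ at $\pm z_i$, and behaves as $-2kN/\xi$ at infinity. Its only other pole is $-\frac12$. The residue theorem gives
$$A_{\lambda,\lambda}=\frac{p(\beta+\eta)}{k\eta}\Bigl(\prod_{j\le N}G(z_j+\tfrac12)-1\Bigr).$$
The product telescopes to $\beta\Pi/(\beta+\eta)$, which proves $2)$.
\end{proof}

\section{Specialisation}

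For a partition $\lambda$ put
$$a_i=\lambda_i-i+\tfrac M2-n,\qquad b_j=j-1-\lambda'_j+\tfrac M2-n\qquad(i,j\ge1).$$
The sets $X_\lambda=\{a_i\}$ and $\{b_j\}$ are complementary in $\mathbb Z+\frac M2$. Adding a box to $\lambda$ moves one element of $X_\lambda$ up by one.

\begin{definition}
A {\it site} is a positive number $c\in\mathbb Z+\frac M2$. It carries the {\it letter} $1$ if $X_\lambda\cap\{\pm c\}=\{c\}$ and the letter $0$ if $X_\lambda\cap\{\pm c\}=\{-c\}$. It carries the {\it arrow} $>$ if both of $\pm c$ are in $X_\lambda$ and the arrow $<$ if neither is. Reading the letters from left to right gives a word $w=w_1w_2\dots$ with a finite number $|w|$ of ones. Put
$$\nu=M-2\#\{i\mid a_i>0\}-\#\{i\mid a_i=0\}.$$
A {\it block} is the set of all diagrams in $H(m,n)$ with a given multiset $\{|a_i|\}$.
\end{definition}

The condition $\lambda\in H(m,n)$ means $a_{m+1}<0$, that is, $\nu\ge0$. The arrows and the number
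$$d=\nu+2|w|$$
are constant on a block. Every pair $(\nu,w)$ with $\nu\ge0$ and $\nu+2|w|=d$ occurs in the block exactly once. When the block is understood we write $\lambda=(\nu,w)$. A term labelled by a pair with $\nu<0$ is zero.

The {\it path} of $\lambda$ starts at height $-\nu$, goes up by one at each $0$ and goes down by one at each $1$. Its height just before the site $c$ is
\begin{equation}\label{height}
\#\{i\mid a_i\ge c\}+\#\{i\mid a_i>-c\}-M.
\end{equation}
The {\it height} $H_r$ of the letter $w_r$ is the height at which its step starts. Put
$$s_r=t-H_r,\qquad\Delta_\lambda=\prod_{w_r=1}s_r.$$
By (\ref{h}), the factor of $C_\lambda$ attached to the box $(i,j)$ is $a_i+b_j+\eta(i+\lambda_j'-M-t)$. The box is singular when $a_i+b_j=0$. So singular boxes correspond bijectively to the letters $w_r=1$, and (\ref{height}) gives $H_r=i+\lambda'_j-M$. Thus
\begin{equation}\label{C}
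C_\lambda=\eta^{|w|}\Delta_\lambda\cdot(\text{a function regular and nonzero at }o).
\end{equation}

\begin{definition}
Put $N_\lambda=g_\nu\prod_{w_r=1}(1-s_r^{-1})$, where $g_1=1$ and
$$\frac{g_\nu}{g_{\nu+1}}=\frac{2t+\nu-2}{t+\nu-1}\quad(\nu\text{ even}),\qquad \frac{g_\nu}{g_{\nu+1}}=\frac{\nu+1}{t+\nu-1}\quad(\nu\text{ odd}).$$
If $M$ is odd, put $\alpha_\lambda=\frac{1-t}{t+\nu}$ when the site $\frac12$ carries $1$, and $\alpha_\lambda=\frac{t-1}{t+\nu-2}$ when it carries $0$. In all other cases put $\alpha_\lambda=0$.
\end{definition}

Let $\mathcal R$ be the ring generated by the rational functions regular at $o$ and the functions $1/(t-c)$, $c\in\mathbb Z$. An element of $\mathcal R$ has a limit when $(k,p,q)\to o$ and $t$ tends to a point of $\mathbb P^1\setminus\mathbb Z$. This limit is a rational function of that point, which we again denote by $t$.

\begin{thm}\label{pieri}
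The coefficients of $J_\lambda$ belong to $\mathcal R$. The limits $SJ_\lambda=SJ_\lambda(t)$ satisfy
\begin{equation}\label{P}
(p_1+\iota)\,SJ_\lambda=\sum_{\mu\in S^+(\lambda)}SJ_\mu+\alpha_\lambda SJ_\lambda+\sum_{\mu\in S^-(\lambda)}\frac{N_\lambda}{N_\mu}SJ_\mu,
\end{equation}
where $p_1$ is taken at $k=-1$.
\end{thm}

\begin{proof}
We apply Lemma \ref{coef} with large $l$. By (\ref{h}) we have $z_i=a_i-\frac\eta2t_i$, where $t_i=t+M-2i$.

Let $\mu\in S^-(\lambda)$ be obtained by moving $a=a_i$ to $a-1$. Then $A_{\lambda,\mu}$ is the product of a regular function equal to $1$ at $o$ and those of the following factors which apply (here $j\ne i$):
\begin{gather*}
1+\frac1{t+M-i-j}\ \text{ if }a_j=-a,\qquad 1-\frac1{t+M-i-j}\ \text{ if }a_j=1-a,\\
1+\frac{t-2}{t_i}\ \text{ if }a=1,\qquad 1-\frac{t-2}{t_i}\ \text{ if }a=0,\qquad1-\frac{(t-1)^2}{t_i^2}\ \text{ if }a=\tfrac12.
\end{gather*}
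The second line uses $\beta=\frac{1-\iota}2+\frac\eta2(t+\iota-2)$. In particular $A_{\lambda,\mu}\in\mathcal R$.

Suppose that $a\ne0,\frac12,1$. The move changes two adjacent sites. Let $t-s$ be the height just before them. If exactly one of $-a,1-a$ is in $X_\lambda$, say $a_j$, then $t+M-i-j=s-1$ by (\ref{height}). If $a_j=1-a$, the move turns $01$ into two arrows and the limit is $1-(s-1)^{-1}$. If $a_j=-a$, it turns two arrows into $10$ and the limit is $(1-s^{-1})^{-1}$. If both or neither of $-a,1-a$ are in $X_\lambda$, a letter changes places with an arrow. The limit is then $1$, because the two factors, when present, have consecutive $j$ and cancel.

For $a=1$ and $a=\frac12$ we have $t_i=t+\nu$, and for $a=0$ we have $t_i=t+\nu-1$. This gives the following limits.
$$\renewcommand{\arraystretch}{1.45}
\begin{array}{l|c|c|c}
&\lambda&\mu&\lim A_{\lambda,\mu}\\\hline
a=1,\ -1\notin X_\lambda&(\nu,1v)&(\nu+1,v)&\frac{2t+\nu-2}{t+\nu}\\
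a=1,\ -1\in X_\lambda&(\nu,v)&(\nu+1,0v)&\frac{2t+\nu-2}{t+\nu-1}\\
a=0,\ 1\in X_\lambda&(\nu,1v)&(\nu+1,v)&\frac{\nu+1}{t+\nu}\\
a=0,\ 1\notin X_\lambda&(\nu,v)&(\nu+1,0v)&\frac{\nu+1}{t+\nu-1}\\
a=\frac12&(\nu,1v)&(\nu+2,0v)&\frac{(\nu+1)(2t+\nu-1)}{(t+\nu)^2}
\end{array}$$
Here $\nu$ is even in the first two rows and odd in the others. No move changes the heights of the remaining letters, so in every case the limit is $N_\lambda/N_\mu$.

We turn to $A_{\lambda,\lambda}$. If $M$ is even, then $(\Pi-1)/\eta$ is regular at $o$ and $p\to0$, so the limit is $0$. If $M$ is odd, then $p/k\to1$ and $\beta/\eta=(t-1)/2$. Up to a factor $1+\eta f$ with $f$ regular, $\Pi$ is the product of $1-\frac2{t+\nu}$, present if $\frac12\in X_\lambda$, and $1+\frac2{t+\nu-2}$, present if $-\frac12\in X_\lambda$. These two factors are mutually inverse. Since $t\eta$ is regular and vanishes at $o$, we get $A_{\lambda,\lambda}\in\mathcal R$ with limit $\alpha_\lambda-1$.

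Finally we prove the first assertion by induction on $|\lambda|$. Let $\lambda\in S^+(\mu)$. By the Pieri formula and induction, $f=\sum_{\kappa\in S^+(\mu)}A_{\mu,\kappa}J_\kappa$ has coefficients in $\mathcal R$. If $\kappa$ is obtained by moving $a$ to $a+1$, then $c_\kappa-c_\mu=2a+1$ at $o$. So these $c_\kappa$ are distinct at $o$, and
$$J_\lambda=A_{\mu,\lambda}^{-1}\prod_{\kappa\in S^+(\mu)\setminus\{\lambda\}}\frac{\mathcal L-c_\kappa}{c_\lambda-c_\kappa}\,f$$
has coefficients in $\mathcal R$.
\end{proof}

Put $E_\lambda=SJ_\lambda(\infty)$. This is the iterated limit studied in \cite{SV2}. By (\ref{binom}), both $SJ_\lambda$ and $E_\lambda$ are unitriangular combinations of super Schur polynomials with respect to inclusion of diagrams. In particular, each family is linearly independent.

\section{Translation functors}

For a block $B$ let $K_B$ be the span of the $E_\lambda$, $\lambda\in B$, over $\mathbb C(t)$. The operator $\mathcal L$ at the point $o$ is diagonal on $\bigoplus_BK_B$, in the basis $E_\lambda$ and in the basis $SJ_\lambda$. For $a\in\mathbb Z+\frac M2$ define an operator $F_a$ as follows. On the eigenspace with eigenvalue $c$, multiply by $p_1+\iota$ and project to the eigenspace with eigenvalue $c+2a+1$.

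The operator $F_a$ does not depend on $t$. It selects from (\ref{P}) the moves $a\to a+1$ and $-a\to-a-1$, together with the diagonal term if $a=-\frac12$. Putting $t=\infty$ we see that $F_aK_B\subset K_{B'}$, where $B'$ is obtained from $B$ by replacing $|a|$ by $|a+1|$. Different $a$ give different $B'$.

If $\lambda\in S^+(\mu)$, then for a suitable $a$ the difference $F_aSJ_\mu-SJ_\lambda$ involves only smaller diagrams from the block of $\lambda$. By induction,
$$SJ_\lambda\in K_B\quad\text{for }\lambda\in B.$$

We now recall some representation theory \cite{CW,GS1}. Let $\mathfrak g=\mathfrak{osp}(M,2n)$, $x_i=e^{\varepsilon_i}$, $y_j=e^{\delta_j}$. We consider finite dimensional weight modules with weights in the lattice spanned by the $\varepsilon_i,\delta_j$. The parity of a weight vector is the parity of the sum of its $\delta$-coordinates. The natural module $V$ has $\sch V=p_1+\iota$. For even $M$ let $\theta$ be the automorphism of $\mathfrak g$ changing the sign of $\varepsilon_m$, and for odd $M$ let $\theta=1$.

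Shuffle $\varepsilon_1,\dots,\varepsilon_m$ and $\delta_1,\dots,\delta_n$ into a sequence which ends with $\min(m,n)$ pairs $\delta,\varepsilon$. This defines a lexicographic order $\prec$ on weights, and hence a Borel subalgebra. Going along the sequence, remove from $\lambda$ the first remaining row for each $\varepsilon$ and the first remaining column for each $\delta$. The numbers of removed boxes are the coordinates of a weight $\chi_\lambda$. Note that $\mu\subsetneq\lambda$ implies $\chi_\mu\prec\chi_\lambda$.

The highest weights of the simple modules are the $\chi_\lambda$ and $\theta\chi_\lambda$ with $\lambda\in H(m,n)$. These two weights differ exactly when $\nu=0$. Let $L(\lambda)$ be the simple module of highest weight $\chi_\lambda$ if $\nu>0$, and the sum of this module and its $\theta$-twist if $\nu=0$. The $L(\lambda)$ are self-dual, and they are the restrictions to $\mathfrak g$ of the irreducible modules over $OSP(M,2n)$. Put $L_\lambda=\sch L(\lambda)$.

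The coordinates of $\chi_\lambda+\rho$ are $\max(a_i,\frac\iota2)$ for $i\le m$ and $\max(-b_j,-\frac\iota2)$ for $j\le n$. So our blocks correspond to central characters up to $\theta$, and the atypicality of a block is $\lfloor d/2\rfloor$. We use three facts.

(i) {\it The $L_\lambda$, $\lambda\in B$, form a basis of $K_B$, and $L_\lambda-E_\lambda$ is a combination of the $E_\mu$ with $\chi_\mu\prec\chi_\lambda$.} Indeed, by \cite{SV2}, $E_\lambda$ is a multiple of an Euler supercharacter of $OSP(M,2n)$. So it is a combination of the $L_\mu$ from a single block. Its leading term is that of the super Schur polynomial, which is the leading term $\pm e^{\chi_\lambda}$ of $L_\lambda$.

(ii) {\it If $\Hom(L(\mu),L(\lambda)\otimes V)\ne0$, then $\mu\in S(\lambda)$.} Indeed, the weight of a singular vector in the tensor product differs from $\chi_\lambda$ or $\theta\chi_\lambda$ by a weight of $V$. By duality the same holds for maps in the opposite direction.

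(iii) {\it If $S$ is a simple module, then a simple direct summand of $S\otimes V$ has atypicality at most that of $S$.} This follows from Serganova's results \cite{S}; see \cite[Section 3]{K}.

By (i), the map $F_a\colon K_B\to K_{B'}$ is induced by the exact functor which tensors with $V$ and projects to the block $B'$. Its two-sided adjoint induces $F_a^*=F_{-a-1}$.

\begin{thm}\label{trans}
Let $B$ be a block with $d\ge2$. There are operators $T_r$ for $r\ge1$, an operator $T_0$ if $d$ is even, and an operator $D$ if $d$ is odd, with the following properties. Each is an integer combination of products of the $F_a$ and maps $K_B$ to some $K_{B'}$. It sends $SJ_\lambda$ to a multiple of $SJ_\kappa$ and $L_\lambda$ to a multiple of $L_\kappa$ according to the table, in which $u$ has length $r-1$.
$$\renewcommand{\arraystretch}{1.45}
\begin{array}{c|c|c|c|c}
&\lambda&\kappa&\text{factor for }SJ&\text{factor for }L\\\hline
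T_r&(\nu,u10v)&(\nu,uv)&1&1\\
&(\nu,u01v)&(\nu,uv)&1-s_{r+1}^{-1}&0\\\hline
T_0&(\nu,0v)&(\nu-1,v)&1&1\\
&(\nu,1v)&(\nu+1,v)&\frac{2t+\nu-2}{t+\nu}&0\\\hline
D&(\nu,00v)&(\nu-2,v)&1&1\\
&(\nu,10v)&(\nu,v)&\frac{1-t}{t+\nu}&0\\
&(\nu,01v)&(\nu,v)&\frac{t-1}{t+\nu-1}&0\\
&(\nu,11v)&(\nu+2,v)&\frac{(\nu+1)(2t+\nu-1)}{(t+\nu)(t+\nu+1)}&0
\end{array}$$
If $r\ge1$ and $w_r=w_{r+1}$, then $T_r$ kills $SJ_\lambda$ and $L_\lambda$.
\end{thm}

\begin{proof}
{\it Step 1: moving arrows.} If two adjacent sites carry a letter and an arrow, a suitable $F_a$ interchanges them. By (\ref{P}) it sends $SJ_{\nu,w}$ to $SJ_{\nu,w}$, and $F_a^*$ is its inverse. In the bases $L_\lambda$ both operators have nonnegative integer matrices, so these are permutation matrices. By (ii), $F_aL_{\nu,w}=L_{\nu,w}$. Hence we may assume that the letters we work with occupy the first sites.

{\it Step 2: the operators $T_r$ and $T_0$.} Let $T_r$ be the operator $F_c$ which replaces the letters $w_r,w_{r+1}$ at the sites $c,c+1$ by the arrows $<,>$. If $M$ is even, there is also an operator which replaces the letter at the site $1$ by an arrow. It is $T_0=F_{-1}$ for even $d$ and $T_0'=F_0$ for odd $d$. Formula (\ref{P}) gives the stated action of $T_r$ and $T_0$ on the $SJ_\lambda$, and also
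$$T_0'SJ_{\nu,0v}=SJ_{\nu-1,v},\qquad T_0'SJ_{\nu,1v}=\frac{\nu+1}{t+\nu}SJ_{\nu+1,v}.$$

Let $F\colon K_B\to K_{B'}$ be any of these three operators, and let $\kappa\in B'$. The set $S(\kappa)\cap B$ consists of two diagrams $\kappa^-\subset\kappa\subset\kappa^+$. For $T_r$ and $\kappa=(\nu,uv)$ they are $(\nu,u10v)$ and $(\nu,u01v)$. For $T_0,T_0'$ and $\kappa=(\nu,v)$ they are $(\nu+1,0v)$ and $(\nu-1,1v)$, the latter being absent if $\nu=0$. The coefficients computed in Theorem \ref{pieri} give $FF^*=2$, since
$$\frac{s}{s-1}+\frac{s-2}{s-1}=2,\qquad\frac{2t+\nu-3}{t+\nu-1}+\frac{\nu+1}{t+\nu-1}=2,\qquad\frac{2t+\nu-2}{t+\nu-1}+\frac{\nu}{t+\nu-1}=2.$$

By (ii), $F$ kills every $L(\lambda)$ for which $\lambda$ is not of the form $\kappa^\pm$. Put $Q=F^*L(\kappa)$, so that $\sch FQ=2L_\kappa$. By (ii), adjunction and duality, $FL(\kappa^\pm)\ne0$ if and only if $L(\kappa^\pm)$ is a quotient of $Q$, and if and only if it is a submodule of $Q$. By (i), $E_{\kappa^+}$ does not occur in $L_{\kappa^-}$, so $E_\kappa$ occurs in $FL_{\kappa^-}$ with coefficient $1$. Therefore $L(\kappa^-)$ is a submodule and a quotient of $Q$, and $FL_{\kappa^-}=L_\kappa$.

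The operators $T_r$ and $T_0$ lower the atypicality. For them, by (iii), $L(\kappa^-)$ is not a direct summand of $Q$. So it occurs in $Q$ at least twice. This accounts for all of $FQ$, and hence $FL_{\kappa^+}=0$.

{\it Step 3: the operator $D$ for even $M$.} We claim that $T_0'L_{\kappa^+}=L_\kappa$. Here $\kappa=(2l,v)$ with $l\ge1$, and its site $1$ carries $>$. The last $2l+1$ coordinates of $\chi_\kappa$ are $1,0,\dots,0$, and $\chi=\chi_{\kappa^-}$ is obtained by replacing this $1$ by $0$. All earlier coordinates of $\chi_\kappa+\rho$ are at least $2$.

Take the standard parabolic subalgebra whose Levi subalgebra is the sum of a torus and $\mathfrak{osp}(2l+2,2l)$. Let $U$ be the natural module of the latter. Then $L(\kappa)\otimes V$ is a quotient of $\Ind(\mathbb C_\chi\otimes U)\otimes V$. This module is filtered by $\Ind(\mathbb C_\chi\otimes U\otimes U)$ and by highest weight modules whose highest weights differ from $\chi_\kappa$ by $\pm1$ in one of the earlier coordinates. On these highest weight modules the Casimir eigenvalue differs from that on $L(\kappa)$ by at least $3$, while on $Q$ it differs by $1$. Hence $Q$ is a quotient of $\Ind(\mathbb C_\chi\otimes U\otimes U)$.

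Since $U$ is simple of superdimension $2\ne0$, we have $U\otimes U=\mathbb C\oplus R$ with $\Hom(R,\mathbb C)=0$. The polynomial $\sch Q$ contains $E_{\kappa^+}$, so $Q$ has a weight higher than $\chi$. Thus the quotient of $Q$ by the image of $\Ind\mathbb C_\chi$ is nonzero. It is a quotient of $\Ind(\mathbb C_\chi\otimes R)$, and by Frobenius reciprocity it has no nonzero map to $L(\kappa^-)$. By (ii) it maps onto $L(\kappa^+)$. So $T_0'L_{\kappa^+}\ne0$, and the claim follows from $\sch T_0'Q=2L_\kappa$.

Now put $D=T_0T_0'-T_1$, where the arrow created by $T_0'$ is moved to the site $2$ before $T_0$ is applied. Both terms replace the first two letters by $<,>$, so they map to the same block. The formulas above give the last four rows of the table.

{\it Step 4: the operator $D$ for odd $M$.} Let $\Sigma=F_{-1/2}$ and $\alpha=\frac{t-1}{t+\nu}$. By (\ref{P}), $\Sigma$ fixes $SJ_{1,0v}$, and
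\begin{align*}
\Sigma\,SJ_{\nu+2,0v}&=SJ_{\nu,1v}+\alpha\,SJ_{\nu+2,0v},\\
\Sigma\,SJ_{\nu,1v}&=-\alpha\,SJ_{\nu,1v}+(1-\alpha^2)SJ_{\nu+2,0v}.
\end{align*}
Thus $\Sigma^2=1$, and $\Sigma$ permutes the $L_\lambda$ as in Step 1. By (i), $E_{\nu,1v}$ occurs in $\Sigma L_{\nu+2,0v}$ but not in $L_{\nu+2,0v}$. By (ii), $\Sigma$ therefore interchanges $L_{\nu+2,0v}$ and $L_{\nu,1v}$, and it fixes $L_{1,0v}$. The operator $D=T_1\Sigma$ acts as stated.
\end{proof}

\begin{remark}\label{inj}
The operators of Theorem \ref{trans} preserve the heights of the remaining letters. Each of them sends the $L_\lambda$ which it does not kill to distinct basis elements. For $d\ge2$ no $L_\lambda$ is killed by all of them, so they have no common kernel in $K_B$. A block with $d\le1$ consists of one typical diagram $\kappa=(d,00\dots)$, and $SJ_\kappa=E_\kappa=L_\kappa$.
\end{remark}

\section{Supercharacters}

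\begin{definition}
The {\it cap diagram} of $\mu=(\nu',w')$ is drawn as follows. Read each $1$ in $w'$ as an opening bracket and each $0$ as a closing bracket, and join the matching pairs by {\it caps}. If $\nu'\ge2$, take the first $\nu'-1$ unmatched zeros. If $\nu'$ is even, mark the first of them by a {\it half-cap}. Join the rest of these zeros in consecutive pairs by {\it dotted caps}.

Let $\lambda=(\nu,w)$ lie in the block of $\mu$. Write $w$ under the cap diagram of $\mu$. Give each arc with ends $r<r'$ the following weight, where $H_r$ and $s_r$ refer to $\lambda$.
$$\renewcommand{\arraystretch}{2}
\begin{array}{l|c|c|c|c}
w_rw_{r'}&00&10&01&11\\\hline
\text{cap}&0&1&1-\dfrac1{s_{r'}}&0\\
\text{dotted cap}&1&\dfrac{1-t}{s_r}&\dfrac{t-1}{s_{r'}}&\dfrac{(1-H_r)(2t-1-H_r)}{s_rs_{r'}}
\end{array}$$
A half-cap at $r$ has weight $1$ if $w_r=0$ and weight $(2t-2-H_r)/s_r$ if $w_r=1$. If every $1$ of $w$ is an end of an arc, let $\omega_{\lambda,\mu}(t)$ be the product of all the weights. Otherwise put $\omega_{\lambda,\mu}(t)=0$.
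\end{definition}

\begin{thm}\label{main}
For every block $B$ and every $\lambda\in B$,
$$SJ_\lambda(t)=\sum_{\mu\in B}\omega_{\lambda,\mu}(t)\,\sch L(\mu).$$
\end{thm}

\begin{proof}
Fix $\mu\in B$. Remove its caps, inner ones first, by the operators $T_r$. Then remove the half-cap, if there is one, by $T_0$, and the dotted caps from left to right by $D$. Call the composition $U_\mu$. It maps $K_B$ to a typical block $\{\kappa\}$. By Remark \ref{inj},
\begin{equation}\label{dual}
U_\mu L_\lambda=\delta_{\lambda,\mu}L_\kappa.
\end{equation}
So the coefficient of $L_\mu$ in $SJ_\lambda$ is $U_\mu SJ_\lambda/SJ_\kappa$.

We compute it by Theorem \ref{trans}. It is zero if some cap has weight zero. It is also zero if a letter $1$ remains at the end, since the word of $\kappa$ has no ones. In the remaining case, whenever $T_0$ or $D$ is applied to an arc starting at $r$, the current value of $\nu$ is $-H_r$. So the successive factors are the weights of the arcs, as long as $\nu$ stays nonnegative.

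If $\nu$ becomes negative, then $U_\mu SJ_\lambda=0$. Continue the deletions formally. They end with $\nu=1$, so some dotted cap with letters $11$ takes $\nu$ from $-1$ to $1$. For this cap $H_r=1$ and the weight is zero. Hence $\omega_{\lambda,\mu}=0$ as well.
\end{proof}

The next statement deforms the reciprocity law of \cite{GS2} and extends the description of projective covers in \cite{MS}.

\begin{corollary}\label{proj}
Let $P(\mu)$ be the projective cover of the $\mathfrak g$-module $L(\mu)$, $\mu\in B$, and let $e_\mu\in\{1,2\}$ be the number of simple summands of $L(\mu)$. Then, identically in $t$,
$$\sch P(\mu)=e_\mu\sum_{\lambda\in B}\frac{\omega_{\lambda,\mu}(t)}{N_\lambda(t)}\,SJ_\lambda(t).$$
\end{corollary}

\begin{proof}
Let $\kappa$ be as above. Then $e_\kappa=e_\mu$, and $N_\kappa=e_\kappa$ because $g_0=2$ and $g_1=1$. The typical module $L(\kappa)$ is projective, so $U_\mu^*L(\kappa)$ is a $\theta$-invariant virtual projective module. By adjunction and (\ref{dual}) it equals $P(\mu)$.

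By (\ref{P}), $F_a$ and $F_a^*$ are also adjoint for the bilinear form $(SJ_\lambda,SJ_\mu)=\delta_{\lambda,\mu}N_\lambda$. So the coefficient of $SJ_\lambda$ in $U_\mu^*SJ_\kappa$ is $N_\kappa\omega_{\lambda,\mu}/N_\lambda$.
\end{proof}

\section{Poles and other limits}

We next expand $SJ_\lambda$ in the basis $E_\mu$. Let $W$ be the space with basis $[\nu,u]$, where $\nu\ge0$ and $u$ is a finite word. For $f\in W$ write $f0$ and $f1$ for the result of appending a letter. Put $\gamma_\nu=2\lfloor\nu/2\rfloor+2$ and define an operator $\Phi$ by
$$\Phi[\nu,\emptyset]=\gamma_\nu[\nu+2,\emptyset],\qquad\Phi(f0)=(\Phi f)0+f1,\qquad\Phi(f1)=(\Phi f)1.$$
Define vectors $Y_{\nu,u}$, polynomial in $t$, by
\begin{equation}\label{Y}
Y_{\nu,\emptyset}=[\nu,\emptyset],\qquad Y_{\nu,u0}=Y_{\nu,u}0,\qquad Y_{\nu,u1}=s\,Y_{\nu,u}1+(\Phi Y_{\nu,u})0,
\end{equation}
where $t-s$ is the height of the appended letter.

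Put $\operatorname{sgn}(\nu,u)=\prod_{u_r=1}(-1)^{\nu+r}$. In a given block we identify $[\nu,u]$ with $\operatorname{sgn}(\nu,u)E_{\nu,u00\dots}$. This defines $Y_\lambda\in K_B$ for $\lambda\in B$.

\begin{proposition}\label{euler}
We have $\Delta_\lambda SJ_\lambda=\operatorname{sgn}(\lambda)\,Y_\lambda$.
\end{proposition}

\begin{proof}
For $u$ of length $r-1$ put $\tau_r[\nu,u10v]=[\nu,uv]=-\tau_r[\nu,u01v]$, and let $\tau_r$ kill $[\nu,u00v]$ and $[\nu,u11v]$. Put $\tau_0[\nu,0v]=[\nu-1,v]$. Let $\tau_0[\nu,1v]$ be $-2[\nu+1,v]$ for even $\nu$ and $0$ for odd $\nu$. Theorem \ref{trans} at $t=\infty$ says that
$$T_r=(-1)^{d+r}\tau_r\quad(r\ge1),\qquad T_0=\tau_0,\qquad D=\tau_0^2-\tau_1.$$
On the words for which they are defined, all the $\tau_r$ commute with $\Phi$. For $r\ge1$ this is immediate. For $r=0$ it follows from $\gamma_{\nu-1}+2=\gamma_\nu=\gamma_{\nu+1}$ for even $\nu$. So they commute with the later steps of (\ref{Y}), and it suffices to apply them to words which end with the deleted letters.

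Put $Z_{\nu,u}=Y_{\nu,u}/\Delta_{\nu,u}$ and $f=Z_{\nu,u}$. With $s=s_r$ we have $Z_{\nu,u00}=f00$ and
\begin{align*}
Z_{\nu,u10}&=f10+s^{-1}(\Phi f)00,\\
Z_{\nu,u01}&=f01+(s-1)^{-1}\bigl(f10+(\Phi f)00\bigr),\\
Z_{\nu,u11}&=f11+s^{-1}\bigl((\Phi f)01+(\Phi f)10\bigr)+s^{-1}(s+1)^{-1}(\Phi^2f)00.
\end{align*}
The operator $\tau_r$ sends these four vectors to $0$, $f$, $-(1-s_{r+1}^{-1})f$ and $0$. Further, $Z_{\nu,0}=[\nu,0]$ and $Z_{\nu,1}=[\nu,1]+\frac{\gamma_\nu}{t+\nu}[\nu+2,0]$. So $\tau_0Z_{\nu,0v}=Z_{\nu-1,v}$, while $\tau_0Z_{\nu,1v}$ is $Z_{\nu+1,v}$ times $-\frac{2t+\nu-2}{t+\nu}$ for even $\nu$ and times $\frac{\nu+1}{t+\nu}$ for odd $\nu$.

Hence the vectors $\operatorname{sgn}(\lambda)Z_\lambda$ obey the same table as the $SJ_\lambda$. The two families agree for $d\le1$. By Remark \ref{inj} and induction on $d$ they agree for all $d$.
\end{proof}

\begin{corollary}\label{poles}
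The polynomial $Y_\lambda(t)$ is nonzero for every $t\in\mathbb C$. The least common denominator of the coefficients of $SJ_\lambda(t)$ is $\Delta_\lambda$.
\end{corollary}

\begin{proof}
By (\ref{Y}), the coefficient of $[d,00\dots]$ in $Y_\lambda$ is the nonzero constant $\gamma_\nu\gamma_{\nu+2}\cdots\gamma_{d-2}$.
\end{proof}

\begin{thm}\label{all}
Let $(k,p,q)$ tend to $o$ along a sequence of points with $C_\mu\ne0$. Suppose that some scalar multiples of $J_\mu$ converge to $f\ne0$. Then $f$ is proportional to $SJ_\lambda(t_0)$ for some $\lambda$ in the block of $\mu$ and some $t_0\in\mathbb P^1$ which is not a pole of $SJ_\lambda$.
\end{thm}

\begin{proof}
Let $\mu=(\nu,w)$. By (\ref{binom}) and (\ref{C}), $\hat J=\eta^{|w|}\Delta_\mu J_\mu$ is regular at $o$. This settles the case $|w|=0$, so let $|w|>0$.

Use $\eta$, $\zeta=t\eta$ and $q$ as coordinates at $o$. By Theorem \ref{pieri}, $J_\mu$ is bounded as $\eta\to0$ with $t\notin\mathbb Z$ and small $q$ fixed. So the Taylor expansion of $\hat J$ in $\eta,\zeta$ has no terms of degree less than $|w|$. Its part of degree $|w|$ at $q=0$ is $\eta^{|w|}\Delta_\mu SJ_\mu$. This form is nonzero for $\eta\ne0$ by Corollary \ref{poles}, and it equals $\zeta^{|w|}E_\mu$ for $\eta=0$.

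Along our sequence $(\eta,\zeta)\ne(0,0)$. Pass to a subsequence on which $t\to t_0\in\mathbb P^1$. Then $f$ is proportional to $E_\mu$ if $t_0=\infty$, and to $Y_\mu(t_0)$ otherwise. It remains to treat the case when $t_0$ is a pole, that is, when some letter $1$ of $w$ has height $t_0$.

Write $w=uv$, where $u$ ends with the last such letter. The path of $(\nu,u)$ ends at the level $t_0-1$. Reflect in this level all parts of that path which lie above it. We get the path of a pair $(\bar\nu,\bar u)$. The diagram $\lambda=(\bar\nu,\bar uv)$ lies in the same block and has no letter $1$ of height $t_0$.

Let $u'$ and $\bar u'$ be initial segments of $u$ and $\bar u$ of equal length. Let $c\ge0$ be the amount by which the end of the path of $(\nu,u')$ lies above $t_0-1$, with $c=0$ if it does not. We claim that at $t=t_0$ the vector $\Phi^cY_{\nu,u'}$ is a nonzero multiple of $Y_{\bar\nu,\bar u'}$. For the empty segment this holds because $\bar\nu=\nu+2c$. Steps below the level are the same in both paths. For steps above it the induction follows from (\ref{Y}) and the identities
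\begin{align*}
\Phi^{c+1}(g0)&=(c+1)(\Phi^cg)1+(\Phi^{c+1}g)0&&(c\ge0),\\
\Phi^{c-1}\bigl((1-c)\,g1+(\Phi g)0\bigr)&=(\Phi^cg)0&&(c\ge1),
\end{align*}
valid for all $g\in W$. For $u'=u$ we have $c=0$. Hence $Y_\mu(t_0)$ is proportional to $Y_\lambda(t_0)$, and so to $SJ_\lambda(t_0)$.
\end{proof}

\section{Irreducible supercharacters}

A {\it run} is a maximal string of consecutive ones in $w$, that is, a maximal descent of the path. Its height is the height of its first letter.

\begin{thm}\label{class}
Let $\lambda=(\nu,w)$ and $t_0\in\mathbb P^1$. The polynomial $SJ_\lambda(t_0)$ is defined and equals $\sch L(\lambda)$ in exactly the following cases:

$1)$ $w$ contains no ones, and $t_0$ is arbitrary;

$2)$ $t_0$ is a positive integer and all runs have height $t_0-1$;

$3)$ $\nu\ge2$ is even, $w=1\dots100\dots$, and $t_0=1-\nu/2$;

$4)$ $\nu$ is odd, $w$ begins with $10$, all later runs have height $0$, and $t_0=1$.

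\noindent If $\lambda$ is not in this list for any $t_0$, then $\sch L(\lambda)$ is not a limit at $o$ of scalar multiples of any super Jacobi polynomial.
\end{thm}

\begin{proof}
Fix $t_0$, and call $\lambda$ {\it good} if $SJ_\lambda(t_0)$ is defined and equals $L_\lambda$. The case $d\le1$ is clear, so let $d\ge2$. Suppose that $t_0$ is not a root of $\Delta_\lambda$. Then it is not a pole of the factors or of the polynomials $SJ_\kappa$ in the rows of Theorem \ref{trans} which apply to $\lambda$. Also $SJ_\kappa(t_0)\ne0$. By Remark \ref{inj}, $\lambda$ is then good if and only if the following conditions hold.

(a) Each of these deletions, when possible, gives a good diagram: a subword $10$; an initial $0$ if $\nu\ge2$ is even; an initial $00$ if $\nu\ge3$ is odd.

(b) In each subword $01$ the letter $1$ has height $t_0-1$.

(c) If $\nu$ is even and $w$ begins with $1$, then $t_0=1-\nu/2$. If $\nu$ is odd and $w$ begins with $10$ or $01$, then $t_0=1$. If $\nu$ is odd and $w$ begins with $11$, then $t_0\in\{(1-\nu)/2,\infty\}$.

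Let $\lambda$ be in the list. Every letter $1$ has height less than $t_0$, so $t_0$ is not a pole. Condition (b) is clear, and so is (c) in cases $1)$, $3)$, $4)$. In case $2)$, a word beginning with $1$ forces $\nu=0$ and $t_0=1$. A word beginning with $01$ and odd $\nu$ force $\nu=1$ and $t_0=1$. So (c) holds there too. After a deletion in (a), the first letter of any run was already the first letter of a run, and it keeps its height. Hence the new diagram is again in the list with the same $t_0$. By induction on $d$, $\lambda$ is good.

Conversely, let $\lambda$ be good and $w=0^c1\dots$. By repeatedly deleting the last $1$ together with the $0$ after it, we see that $(\nu,0^c100\dots)$ is good.

Let $c\ge1$. By (b), all runs of $w$ have height $t_0-1=c-\nu$. Suppose that $c<\nu$, so that $t_0\le0$. Delete initial zeros from $(\nu,0^c100\dots)$ as long as (a) allows. We reach a good diagram $(\nu',0^{c'}100\dots)$ with $\nu'-c'=1-t_0>0$. Either $\nu'$ is odd and $c'\le1$, or $\nu'$ is even and $c'=0$. In the first case (c) gives $t_0=1$. In the second it gives $t_0=1-\nu'/2$, whereas $t_0=1-\nu'$. Both are impossible. So $t_0\ge1$ and we are in case $2)$.

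Let $c=0$ and let $\nu$ be even. Then $t_0=1-\nu/2$. If $\nu=0$, we are in case $2)$ by (b). If $\nu\ge2$, a second run would have height $-\nu/2>-\nu$. It would therefore be preceded by more zeros than ones. Deleting the first run by (a) would give a good diagram with $c\ge1$ and $t_0\le0$, which we have excluded. So we are in case $3)$.

Let $c=0$ and let $\nu$ be odd. Since $(\nu,100\dots)$ is good, $t_0=1$. By (c), $w$ does not begin with $11$. By (b) we are in case $4)$.

The last assertion follows from Theorem \ref{all}. Indeed, if $L_\lambda$ is proportional to $SJ_\kappa(t_0)$, then comparing leading terms gives $\kappa=\lambda$ and $SJ_\lambda(t_0)=L_\lambda$.
\end{proof}

\begin{corollary}\label{final}
In a block of atypicality at most one, every $\sch L(\lambda)$ equals $SJ_\lambda(t_0)$ for a positive integer $t_0$. Every other block contains infinitely many irreducible supercharacters which are not limits at $o$ of scalar multiples of a super Jacobi polynomial. In particular, all irreducible supercharacters of $OSP(M,2n)$ are such limits if and only if $\min(m,n)=1$.
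\end{corollary}

\begin{proof}
Let $d\le3$. Then either $|w|=0$, or $\nu\le1$ and $w=0^c100\dots$. In the latter case we are in case $2)$ of Theorem \ref{class} if $c\ge\nu$, and in case $4)$ otherwise. If $d\ge4$, the diagrams $(d-4,010^c100\dots)$ with $c\ge2$ are not in the list. The largest atypicality of a block is $\min(m,n)$.
\end{proof}

\begin{remark}
For $M=2$ a diagram has at most one singular box $(1,j)$. Its height is $\lambda'_j-1$, so case $2)$ gives $t_0=\lambda_j'$, the value found in \cite{MS}. For $OSP(4,4)$ and $\lambda=(3,1)$ we have $\nu=2$ and $w=0100\dots$, and Theorem \ref{main} gives
$$SJ_{(3,1)}(t)=\sch L\bigl((3,1)\bigr)+\frac t{t+1}\sch L\bigl((2)\bigr)+\frac{1-t}{t+1}.$$
No value of $t$ removes both of the last two terms.
\end{remark}

\end{document}
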